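\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand\vol{\mathrm{vol}}
\newcommand\field{\mathrm{k}}
\newcommand\cN{\mathcal{N}}
\newcommand\bbr{\mathbb{R}}
\newcommand\bbn{\mathbb{N}}
\newcommand\eps{\varepsilon}

\title{Standard monomials and the radial geometry of non-Archimedean graded norms.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $(X,L)$ be a polarised variety over any complete non-Archimedean field. We give a short proof of Reboulet's theorem that the rescaled relative limit measure of two geodesic rays of graded norms on $R(X,L)$ converges to that of their filtrations at infinity. We show that any two bounded filtrations are almost diagonal in a basis of standard monomials, and that such a basis is orthogonal for a bounded graded norm. The theorem then follows from one inequality in finite dimension.
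\end{abstract}

\tableofcontents

\section*{Introduction.}

\paragraph{Norms and their boundary at infinity.} Let $V$ be a finite-dimensional vector space over a non-Archimedean field $\field$. Following Goldman--Iwahori \cite{GI} and G\'erardin \cite{Ger}, the ultrametric norms on $V$ form a geodesic space, in which each ray points towards a filtration of $V$. The relative position of two norms, or of two filtrations, is recorded by a probability measure $\sigma$ on $\bbr$, whose absolute moments define the distances $d_p$ of \cite{BE}.

Along two rays, this measure converges after rescaling to the measure of the two filtrations. The reason is that two filtrations share an orthogonal basis. Changing the origin of a ray moves it by a bounded amount, so both rays may be started at a norm which is diagonal in that basis, and there is nothing left to compute.

\paragraph{The graded setting.} Now let $L$ be an ample line bundle on a projective variety $X$ over $\field$, with section ring $R=\bigoplus_m R_m$. Write $\cN(R)$ and $\cN_0(R)$ for the sets of bounded submultiplicative norms and filtrations on $R$. By Chen--Maclean \cite{CM}, a pair of elements of either set has a \textit{relative limit measure}, again denoted by $\sigma$.

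The main result of Reboulet's article \cite{Reb25} extends the convergence above to this setting, in analogy with a theorem of Finski on rays of K\"ahler potentials \cite{Fin}. As observed in \cite[Sections 1.7 and 2.6]{Reb25}, the finite-dimensional argument meets an obstacle: given bases of the $R_m$ which diagonalise two filtrations, one has no way to produce a submultiplicative norm which is diagonal in them. We show that the obstacle disappears once a small error is allowed. For a filtration $F$ and a basis $e$, let $F^e$ be the filtration which is diagonal in $e$ and agrees with $F$ on the vectors of $e$.

\bigskip\noindent\textbf{Theorem A.} Let $F,G\in\cN_0(R)$ and $\eps>0$. There exist $\gamma\in\cN(R)$ and bases $e_m$ of $R_m$, orthogonal for $\gamma_m$, such that for all large $m$,
$$d_1(F_m,F_m^{e_m})+d_1(G_m,G_m^{e_m})\leq\eps m.$$

From this we recover \cite[Theorem B]{Reb25} in full. The field is arbitrary, and the rays need neither have the same origin nor consist of diagonalisable norms.

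\bigskip\noindent\textbf{Theorem B.} Let $(\alpha_t)_t$ and $(\beta_t)_t$ be geodesic rays in $\cN(R)$, with trivially-valued limits $F,G\in\cN_0(R)$. As $t\to\infty$, we have
$$t^{-1}_*\sigma(\alpha_t,\beta_t)\to\sigma(F,G)$$
weakly, and $t^{-1}d_p(\alpha_t,\beta_t)\to d_p(F,G)$ for every $p\in[1,\infty)$.

\paragraph{Strategy of proof.} A basis $(e_i)_i$ diagonalises both $F_m$ and $G_m$ exactly when it maximises the single number $\sum_i(F(e_i)+G(e_i))$. By Fujita approximation, monomials in a fixed finite set of sections almost achieve this maximum in all large degrees. We select the best monomials greedily, as in Gr\"obner theory. The resulting basis is orthogonal for the quotient of a Gauss norm, which gives Theorem A. For Theorem B, we bound each ray on one side by a ray which is diagonal in this basis. Between comparable norms the $d_1$ distance is a volume, and this volume is at most $t\eps m+O(m)$.

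The argument in \cite{Reb25} instead tests the measures against the functions $\max(x,c)$. It builds a third ray as a limit of segments ending at the maximum of the two given rays, and identifies it by a minimality property. It draws on Lipschitz estimates for G\'erardin's action, Busemann convexity, the structure of rays in buildings \cite{Par}, and spherically complete field extensions. We need none of these. Apart from the existence of the measures in the statement, our inputs are basic linear algebra of norms, Dickson's lemma, and an elementary result of Khovanskii on finitely generated semigroups.

The individual tools are known. Lemma \ref{lem:fujita} is a form of the Fujita approximation theorems of \cite{LM,KK}, which were applied to filtrations in \cite{BC}. We include its proof, and treat residue fields as in \cite{Cut}. The algebra to which we apply it encodes the midpoint of the geodesic from $F$ to $G$ of \cite{BLXZ,Reb22}. Lemma \ref{lem:monomials} rests on the classical representation of a monomial order by a weight \cite[Chapter 1]{Stu}; see \cite{ChM} for Gr\"obner bases over valued fields. The limiting argument in Lemma \ref{lem:ray} is borrowed from Raghunathan's proof of the Oseledets theorem \cite{Rag}.

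\paragraph{Thoughts.} The content of Theorem B is that the limits in $m$ and in $t$ commute. In the first step of the proof of \cite[Proposition 2.12]{Reb25}, this exchange is made by passing volumes to the limit along a monotone, $d_\infty$-bounded family of graded norms. Those two properties alone do not justify it. For example, consider the filtration equal to $0$ in degrees $m\leq j$ and to the constant $m$ in degrees $m>j$. It has asymptotic volume $1$ for every $j$, yet decreases to the trivial filtration as $j\to\infty$. Our proof avoids that step, because the estimate \eqref{eq:uniform} is uniform in $m$.

\paragraph{Organisation of the paper.} Section \ref{sect:1} takes place in finite dimension and leads to Proposition \ref{prop:compare}. Section \ref{sect:2} treats section rings, with Theorem A proven in Section \ref{sect:23} and Theorem B in Section \ref{sect:24}. Section \ref{sect:25} is a complement which neither proof uses. It recovers the radial isometry and Theorem A of \cite{Reb25}, the latter for all $d_p$. We do not discuss the flats of \cite[Theorem C]{Reb25}, which are independent of Theorem B.

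\section*{Notation.}

The field $\field$ is complete for an ultrametric absolute value, possibly trivial, and $v:=-\log|\cdot|$. Norms are written additively: $\alpha$ stands for $-\log\|\cdot\|$. Inequalities between norms are thus reversed with respect to \cite{Reb25}, and the trivially-valued limit $\lim_t\|\cdot\|_t^{1/t}$ becomes $\lim_t\alpha_t/t$. Measures and distances are unchanged. We write $t^{-1}_*$ for the pushforward by $x\mapsto x/t$.

\section{Rays of norms on a vector space.}\label{sect:1}

In this section $V$ is a $\field$-vector space of finite dimension $N\geq1$.

\subsection{Preliminaries: spectra and volumes.}\label{sect:11}

A \textit{norm} is a function $\alpha:V\to\bbr\cup\{+\infty\}$, infinite exactly at $0$, such that
$$\alpha(cx)=v(c)+\alpha(x),\qquad\alpha(x+y)\geq\min(\alpha(x),\alpha(y)).$$
A \textit{filtration} is a norm for the trivial absolute value on $\field$, so that this subsection also applies to filtrations. The trivial filtration, which vanishes on $V-\{0\}$, is denoted by $0$.

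A basis $e=(e_i)_i$ is \textit{orthogonal} for $\alpha$, or $\alpha$ is \textit{diagonal} in $e$, if $\alpha(\sum c_ie_i)=\min_i(v(c_i)+\alpha(e_i))$ for all $c_i\in\field$. By the ultrametric inequality,
\begin{equation}\label{eq:below}
\text{if $\alpha'$ is diagonal in $e$ and $\alpha'(e_i)\leq\alpha(e_i)$ for all $i$, then $\alpha'\leq\alpha$.}
\end{equation}
For two norms $\alpha,\beta$ and $1\leq i\leq N$, set
$$\lambda_i(\alpha,\beta):=\sup_{\dim W=i}\ \inf_{x\in W-\{0\}}(\alpha(x)-\beta(x)),\qquad
\sigma(\alpha,\beta):=\frac1N\sum_i\delta_{\lambda_i(\alpha,\beta)}.$$
The \textit{volume} $\vol(\alpha,\beta)$ is the mean of $\sigma(\alpha,\beta)$, and $d_p(\alpha,\beta)^p$ is its $p$-th absolute moment. We put $d_\infty(\alpha,\beta):=\sup_{V-\{0\}}|\alpha-\beta|$, and $\vol(F):=\vol(F,0)$ for a filtration $F$. We use the following standard facts.

\begin{itemize}
\item[(N1)] Any two norms are at finite $d_\infty$ distance, and make $V$ complete. Diagonalisable norms are $d_\infty$-dense, and all filtrations are diagonalisable \cite[Section 1, notably Lemma 1.12 and Theorem 1.19]{BE}.
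\item[(N2)] Two diagonalisable norms $\alpha,\beta$ have a common orthogonal basis. In any such basis, the $\lambda_i(\alpha,\beta)$ are the numbers $\alpha(e_i)-\beta(e_i)$ in decreasing order \cite[Propositions 1.14 and 2.24]{BE}.
\item[(N3)] For any three norms, $\vol(\alpha,\gamma)=\vol(\alpha,\beta)+\vol(\beta,\gamma)$ \cite[Theorem 2.25]{BE}.
\end{itemize}

By definition, $\lambda_i(\alpha,\beta)$ increases with $\alpha$, decreases with $\beta$, and is $1$-Lipschitz in each for $d_\infty$. If $\alpha'\leq\alpha$ and $\beta'\leq\beta$, then $\lambda_i(\alpha',\beta)$ lies below both $\lambda_i(\alpha,\beta)$ and $\lambda_i(\alpha',\beta')$. Summing the two differences over $i$ and using (N3), we get
\begin{equation}\label{eq:monotone}
\frac1N\sum_i|\lambda_i(\alpha,\beta)-\lambda_i(\alpha',\beta')|\leq\vol(\alpha,\alpha')+\vol(\beta,\beta').
\end{equation}

\subsection{Geodesic rays and their limits.}\label{sect:12}

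The \textit{geodesic} from $\alpha$ to $\beta$ is, at time $s\in[0,1]$, the smallest norm lying above the function $(1-s)\alpha+s\beta$. If $\alpha$ and $\beta$ are diagonal in $e$, then by \eqref{eq:below} so is the geodesic, and its values on the $e_i$ are affine in $s$. The construction is monotone and commutes with adding constants. Hence moving both endpoints by at most $\eta$ for $d_\infty$ moves the whole geodesic by at most $\eta$.

A \textit{geodesic ray} is a family of norms $(\alpha_t)_{t\geq0}$ which is an affinely parametrised geodesic on each compact interval.

\begin{lemma}\label{lem:ray}
Along a geodesic ray, $\alpha_t/t$ converges pointwise to a filtration $F$. Moreover, for all $t>0$:
\begin{enumerate}
\item $d_\infty(\alpha_t,\alpha_0)=t\,d_\infty(\alpha_1,\alpha_0)$;
\item $\alpha_t\geq\alpha_0+tF$;
\item $\vol(\alpha_t,\alpha_0)\leq t\,\vol(F)$.
\end{enumerate}
\end{lemma}

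The lemma is obvious for a ray which is diagonal in one basis. The proof is only needed to cover arbitrary rays over arbitrary fields.

\begin{proof}
Put $\mu_i:=\lambda_i(\alpha_1,\alpha_0)$. By (N1) and (N2), the ray is a uniform limit of diagonal geodesics on each interval $[0,T]$. This gives (1), as well as $\lambda_i(\alpha_t,\alpha_0)=t\mu_i$. For $x\neq0$, the function $t\mapsto\alpha_t(x)$ is concave by the definition of geodesics, and is $O(t)$ at infinity by (1). It therefore has a finite slope $F(x)$ at infinity, which satisfies (2). Passing to the limit in the norm axioms shows that $F$ is a filtration.

For (3), it is enough to show that the subspace $\{F\geq\mu_j\}$ has dimension at least $j$ for every $j$, since this gives $\lambda_j(F,0)\geq\mu_j$. Increasing $j$ if necessary, we may assume $\mu_j>\mu_{j+1}$, where $\mu_{N+1}:=\mu_N-1$.

For each integer $T\geq1$, choose a diagonal geodesic within distance $1$ of the ray on $[0,T]$. Its ordered slopes are within $2/T$ of the $\mu_i$. We thus have a basis $(e_i)_i$ and reals $a_i$, both depending on $T$, with
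$$\Big|\alpha_t\Big(\sum c_ie_i\Big)-\min_i\big(v(c_i)+a_i+t\mu_i\big)\Big|\leq3\qquad(0\leq t\leq T).$$
Let $W_T$ be the span of $e_1,\dots,e_j$, and $\pi_T$ the projection onto $W_T$ which kills the other $e_i$. For $0\leq t\leq T$, we deduce that
\begin{align*}
\alpha_t(x)&\geq\alpha_0(x)+t\mu_j-6&&\text{for }x\in W_T,\\
\alpha_t(x-\pi_Tx)&\geq\alpha_t(x)-6&&\text{for }x\in V,\\
\alpha_0(y)&\geq\alpha_t(y)-t\mu_{j+1}-6&&\text{for }y\in\ker\pi_T.
\end{align*}
Take $t=T$, and combine the first inequality for $W_T$ with the other two for $\pi_{T+1}$. This gives
$$\alpha_0(x-\pi_{T+1}x)\geq\alpha_0(x)+T(\mu_j-\mu_{j+1})-18\qquad(x\in W_T).$$
Fix an integer $T_0$ with $T_0(\mu_j-\mu_{j+1})>18$. For $x\in W_{T_0}$, the vectors $x_T:=\pi_T\cdots\pi_{T_0+1}x\in W_T$ then satisfy $\alpha_0(x_T)=\alpha_0(x)$ and form a Cauchy sequence. Their limit $x_\infty$ depends linearly on $x$, and injectively since $\alpha_0(x_\infty)=\alpha_0(x)$. Finally, for all $t$,
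$$\alpha_t(x_\infty)=\lim_T\alpha_t(x_T)\geq\alpha_0(x)+t\mu_j-6,$$
so that $F(x_\infty)\geq\mu_j$.
\end{proof}

\subsection{Comparison with diagonal rays.}\label{sect:13}

\begin{definition}
Let $F$ be a filtration and $e$ a basis. Let $F^e$ be the filtration diagonal in $e$ with $F^e(e_i)=F(e_i)$, so that $F^e\leq F$ by \eqref{eq:below}. The \textit{defect} of $F$ in $e$ is
$$\delta(F,e):=d_1(F,F^e)=\vol(F,F^e)=\vol(F)-\frac1N\sum_iF(e_i).$$
\end{definition}

\begin{proposition}\label{prop:compare}
Let $(\alpha_t)_t$, $(\beta_t)_t$ be geodesic rays with limits $F$, $G$. Let $\gamma$ be a norm which is diagonal in a basis $e$, and is within $d_\infty$ distance $D$ of both $\alpha_0$ and $\beta_0$. Then for all $t>0$,
$$\frac1N\sum_i\Big|\frac{\lambda_i(\alpha_t,\beta_t)}{t}-\lambda_i(F,G)\Big|\leq2\delta(F,e)+2\delta(G,e)+\frac{4D}{t}.$$
\end{proposition}

\begin{proof}
Let $\alpha'_t$ and $\beta'_t$ be the norms diagonal in $e$ with
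$$\alpha'_t(e_i)=\gamma(e_i)-D+tF(e_i),\qquad\beta'_t(e_i)=\gamma(e_i)-D+tG(e_i).$$
By Lemma \ref{lem:ray}(2) and \eqref{eq:below}, we have $\alpha'_t\leq\alpha_t$. By Lemma \ref{lem:ray}(3),
\begin{align*}
\vol(\alpha_t,\alpha'_t)&=\vol(\alpha_t,\alpha_0)+\vol(\alpha_0,\gamma-D)+\vol(\gamma-D,\alpha'_t)\\
&\leq t\,\vol(F)+2D-\frac tN\sum_iF(e_i)=t\,\delta(F,e)+2D.
\end{align*}
The same holds for $\beta'_t$ and $G$. Since $\lambda_i(\alpha'_t,\beta'_t)=t\lambda_i(F^e,G^e)$ by (N2), inequality \eqref{eq:monotone} gives
$$\frac1N\sum_i\Big|\frac{\lambda_i(\alpha_t,\beta_t)}{t}-\lambda_i(F^e,G^e)\Big|\leq\delta(F,e)+\delta(G,e)+\frac{4D}{t}.$$
By \eqref{eq:monotone} again, replacing $(F^e,G^e)$ with $(F,G)$ costs at most $\delta(F,e)+\delta(G,e)$.
\end{proof}

\section{Rays of graded norms.}\label{sect:2}

From now on, $L$ is an ample line bundle on a projective variety $X$ over $\field$. We put $R_m:=H^0(X,mL)$ and $N_m:=\dim R_m$ for $m\geq1$. Then $R:=\field\oplus\bigoplus_{m\geq1}R_m$ is a finitely generated domain, and $N_m$ is asymptotic to a positive multiple of $m^{\dim X}$. Varieties are geometrically integral, as in \cite{Reb21}. This convention serves only to quote the existence of limit measures: our arguments apply to any integral $X$.

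\subsection{Graded norms and limit measures.}\label{sect:21}

A \textit{graded norm} $\alpha$ is a sequence of norms $\alpha_m$ on the $R_m$ which is submultiplicative, meaning that $\alpha(ss')\geq\alpha(s)+\alpha(s')$ for homogeneous $s,s'$.

Let $x_1,\dots,x_r$ be generators of $R$, always taken nonzero and homogeneous of positive degree. For $a\in\bbn^r$, write $x^a:=\prod_ix_i^{a_i}$ and $\deg a:=\deg x^a$. A linear form $u$ on $\bbr^r$ defines a Gauss norm on the polynomial ring. Its quotient is the graded norm
$$\gamma(s)=\sup\Big\{\min_a\big(v(c_a)+u(a)\big)\ :\ s=\sum_{\deg a=m}c_ax^a\Big\},\qquad s\in R_m.$$
In each degree, this is the smallest norm with $\gamma(x^a)\geq u(a)$ for all $a$. We call such graded norms \textit{finitely generated}.

Any graded norm $\alpha$ satisfies $\alpha(x^a)\geq\sum a_i\alpha(x_i)\geq u(a)-C\deg a$ for some $C$, whence $\alpha_m\geq\gamma_m-Cm$. In particular, two finitely generated graded norms are at $d_\infty$ distance $O(m)$ in degree $m$. A graded norm is \textit{bounded} if it is at distance $O(m)$ from one, hence from each, of them.\footnote{In \cite{Reb21} finite generation is phrased on a Veronese subring. This makes no difference to Theorem B, since limit measures can be computed on such a subring.} Bounded graded norms form the set $\cN(R)$. For the trivial absolute value we obtain the set $\cN_0(R)$ of submultiplicative filtrations with $|F_m|=O(m)$.

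The theorem of Chen--Maclean \cite{CM} (see also \cite[Theorem 9.5]{BE} and \cite{Reb21}) says that if $\alpha,\beta$ both lie in $\cN(R)$, or both in $\cN_0(R)$, then $m^{-1}_*\sigma(\alpha_m,\beta_m)$ converges weakly to a compactly supported probability measure $\sigma(\alpha,\beta)$. One sets $d_p(\alpha,\beta)^p:=\int|x|^p\,d\sigma(\alpha,\beta)$.

A \textit{geodesic ray} in $\cN(R)$ is a family $\alpha_t\in\cN(R)$ such that $(\alpha_{t,m})_t$ is a geodesic ray for each $m$. Its \textit{trivially-valued limit} $\lim_t\alpha_t/t$ is submultiplicative, and is bounded by Lemma \ref{lem:ray}(1). It thus belongs to $\cN_0(R)$.

\subsection{Fujita approximation.}\label{sect:22}

We recall Khovanskii's result \cite[Theorem 1.4]{KK}: a finitely generated subsemigroup $S'$ of a lattice contains an element $g_0$ such that $g_0+g\in S'$ whenever $g$ lies in both the group and the convex cone generated by $S'$. It has the following standard consequence.

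\begin{lemma}\label{lem:fujita}
Let $M$ be a line bundle on an integral projective $\field$-scheme $Y$ of dimension $q\geq1$. Let $B=\field\oplus\bigoplus_{m\geq1}B_m$ be a graded subalgebra of its section ring, and let $\eps>0$. There is a finitely generated graded subalgebra $B'\subset B$ such that $\dim B_m-\dim B'_m\leq\eps m^q$ for all large $m$.
\end{lemma}

\begin{proof}
Choose a regular closed point $y\in Y$, with residue field $\kappa$. Fix regular parameters $z_1,\dots,z_q$ and a trivialisation of $M$ at $y$. The lowest-order part of a nonzero $s\in B_m$ is a homogeneous polynomial in $\kappa[z_1,\dots,z_q]$. Let $\nu(s)\in\bbn^q$ be its lexicographically smallest exponent. Then $\nu$ is a valuation for the degree-lexicographic order. We have $|\nu(s)|=\mathrm{ord}_y(s)=O(m)$, as one sees by taking degrees with respect to an ample class on the blow-up of $y$.

Leading coefficients embed each quotient $B_{m,a}:=(B_m\cap\{\nu\geq a\})/(B_m\cap\{\nu>a\})$ in $\kappa$, compatibly with products. The sets
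$$S^i:=\{(m,a):m\geq1,\ \dim_\field B_{m,a}\geq i\},\qquad1\leq i\leq[\kappa:\field],$$
are therefore semigroups, and their slices in degree $m$ satisfy $\dim B_m=\sum_i\#S^i_m$. Any finite subset of $S^i$ lies in the corresponding semigroup of a finitely generated subalgebra. So it suffices to find, for each nonempty $S=S^i$ and each $\eta>0$, a finitely generated subsemigroup $S'$ with $\#(S_m- S'_m)\leq\eta m^q$ for large $m$.

Let $\Delta$ be the closed convex hull of $\{a/m:(m,a)\in S\}$, which is compact. Take $S'$ large enough to generate the same group as $S$, and for its analogous polytope $\Delta'$ to have Lebesgue measure $|\Delta'|>|\Delta|-\eta$. Let $g_0=(m_0,a_0)$ be given by Khovanskii's result. For $m>m_0$, the set $S_m-S'_m$ lies in $m\Delta$ and avoids the subset $a_0+(m-m_0)\Delta'$. It thus has at most $(|\Delta|-|\Delta'|)m^q+o(m^q)$ points.
\end{proof}

\subsection{Standard monomials.}\label{sect:23}

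\begin{lemma}\label{lem:monomials}
Let $x_1,\dots,x_r$ be generators of $R$, and $w$ a linear form on $\bbr^r$. There are sets $E_m\subset\bbn^r$ and a norm $\gamma\in\cN(R)$ such that, for every $m\geq1$:
\begin{enumerate}
\item $(x^b)_{b\in E_m}$ is a basis of $R_m$, orthogonal for $\gamma_m$;
\item each monomial $x^a\in R_m$ is a linear combination of the $x^b$ with $b\in E_m$ and $w(b)\geq w(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For exponents of the same degree, write $b\prec a$ if $(-w(b),b_1,\dots,b_r)$ is lexicographically smaller than $(-w(a),a_1,\dots,a_r)$. This totally orders the finitely many exponents of each degree, and is invariant under translation. Call $a$ \textit{standard} if $x^a$ is not a linear combination of the $x^b$ with $b\prec a$. Let $E_m$ be the set of standard exponents of degree $m$. The corresponding monomials form a basis of $R_m$, in which $x^a$ involves only exponents $b\preceq a$. This proves (2).

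By Dickson's lemma, any subset of $\bbn^r$ has finitely many minimal elements for the componentwise order. For each minimal nonstandard exponent $a$, fix a relation
\begin{equation}\label{eq:relation}
x^a=\sum_{b\prec a}c_{ab}\,x^b.
\end{equation}
Consider the linear form $u(a):=K^{r+1}w(a)-\sum_iK^{r+1-i}a_i$. If $b\prec a$, then $u(b)-u(a)\to+\infty$ as $K\to+\infty$. We can therefore fix $K$ such that
$$v(c_{ab})+u(b)\geq u(a)$$
in all of the finitely many relations \eqref{eq:relation}.

Let $\gamma_m$ be the norm diagonal in $(x^b)_{b\in E_m}$ with $\gamma(x^b)=u(b)$. We claim that $\gamma(x^{a'})\geq u(a')$ for every exponent $a'$, and argue by induction along $\prec$. If $a'$ is not standard, write $a'=a+h$ with $a$ minimal nonstandard and $h\in\bbn^r$. Multiplying \eqref{eq:relation} by $x^h$ gives
$$\gamma(x^{a'})\geq\min_{b\prec a}\big(v(c_{ab})+u(b+h)\big)\geq u(a'),$$
as claimed. By \eqref{eq:below}, $\gamma_m$ is the smallest norm with this property. Hence $\gamma$ is the finitely generated graded norm attached to $u$, and lies in $\cN(R)$.
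\end{proof}

\begin{proof}[Proof of Theorem A]
Adding a multiple of $m$ to $F_m$ and $G_m$ does not change defects. We may thus assume that $F_m,G_m\geq0$ and $F_m+G_m\leq Cm$ on $R_m-\{0\}$, for some integer $C$. Let $\tau$ be an indeterminate, and set
$$B_m:=\mathrm{span}\{s\tau^j\ :\ s\in R_m-\{0\},\ j\in\bbn,\ j\leq F(s)+G(s)\}.$$
By submultiplicativity, $B=\field\oplus\bigoplus_{m\geq1}B_m$ is a subalgebra of the section ring of $L\boxtimes\mathcal{O}(C)$ on $X\times\mathbb{P}^1$. Letting $s$ run through a common orthogonal basis for $F_m$ and $G_m$, we see that
\begin{equation}\label{eq:lower}
\dim B_m\geq N_m\big(\vol(F_m)+\vol(G_m)\big).
\end{equation}
Lemma \ref{lem:fujita} provides a finitely generated subalgebra $B'$ such that, for large $m$,
\begin{equation}\label{eq:middle}
\dim B'_m\geq\dim B_m-\tfrac12\eps mN_m.
\end{equation}
After enlarging $B'$, we may assume that it is generated by elements $x_i\tau^{w_i}$, $1\leq i\leq r$, where $0\leq w_i\leq F(x_i)+G(x_i)$ and the $x_i$ generate $R$. Apply Lemma \ref{lem:monomials} with $w(a):=\sum w_ia_i$. We obtain $\gamma\in\cN(R)$ and orthogonal bases $e_m=(x^b)_{b\in E_m}$.

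The space $B'_m$ is spanned by the $x^a\tau^{w(a)}$ with $\deg a=m$. By Lemma \ref{lem:monomials}(2), these lie in the span of the $x^b\tau^j$ with $b\in E_m$ and $0\leq j\leq w(b)$. Since $w(b)\leq F(x^b)+G(x^b)$ by submultiplicativity,
\begin{equation}\label{eq:upper}
\dim B'_m\leq N_m+\sum_{b\in E_m}\big(F(x^b)+G(x^b)\big).
\end{equation}
Together, \eqref{eq:lower}, \eqref{eq:middle} and \eqref{eq:upper} give $\delta(F_m,e_m)+\delta(G_m,e_m)\leq\frac12\eps m+1$, which is at most $\eps m$ for large $m$.
\end{proof}

\subsection{Convergence of limit measures.}\label{sect:24}

\begin{proof}[Proof of Theorem B]
Fix $\eps>0$, and take $\gamma$ and $(e_m)_m$ from Theorem A. Since $\alpha_0$, $\beta_0$ and $\gamma$ are bounded, there is a constant $D$ such that $\gamma_m$ is within $d_\infty$ distance $Dm$ of $\alpha_{0,m}$ and $\beta_{0,m}$ for all $m$. By Proposition \ref{prop:compare},
\begin{equation}\label{eq:uniform}
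\frac1{N_m}\sum_i\Big|\frac{\lambda_i(\alpha_{t,m},\beta_{t,m})}{tm}-\frac{\lambda_i(F_m,G_m)}{m}\Big|\leq2\eps+\frac{4D}{t}
\end{equation}
for all large $m$ and all $t>0$. Let $f:\bbr\to\bbr$ be bounded and $1$-Lipschitz. Letting $m\to\infty$, we find
$$\Big|\int f\,d\big(t^{-1}_*\sigma(\alpha_t,\beta_t)\big)-\int f\,d\sigma(F,G)\Big|\leq2\eps+\frac{4D}{t}.$$
Letting $t\to\infty$ and then $\eps\to0$ proves weak convergence.

By Lemma \ref{lem:ray}(1) and the triangle inequality, $d_\infty(\alpha_{t,m},\beta_{t,m})\leq C(1+t)m$ for some constant $C$. The measures $t^{-1}_*\sigma(\alpha_t,\beta_t)$ with $t\geq1$ are thus all supported in $[-2C,2C]$, so their $p$-th absolute moments converge as well.
\end{proof}

\subsection{Complement: the action and the radial isometry.}\label{sect:25}

For $F\in\cN_0(R)$ and $\alpha\in\cN(R)$, let $F.\alpha$ be the smallest norm above $F+\alpha$ in each degree. This is G\'erardin's action \cite{Ger}. As in \cite[Section 1.3]{Reb25}, it is given by
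$$(F.\alpha)(s)=\sup_{s=\sum s_i}\min_i\big(F(s_i)+\alpha(s_i)\big).$$
For $p=1$, the next statement is \cite[Theorem A]{Reb25}. Our proof is the volume argument given there, with an added constant $c$ which yields all $p$.

\begin{proposition}\label{prop:action}
The family $t\mapsto(tF).\alpha$ is a geodesic ray in $\cN(R)$ with origin $\alpha$ and limit $F$. For $G\in\cN_0(R)$, $\beta\in\cN(R)$ and $p\in[1,\infty)$,
$$d_p(F.\alpha,G.\beta)\leq d_p(F,G)+d_p(\alpha,\beta).$$
\end{proposition}

\begin{proof}
Multiplying decompositions shows that $F.\alpha$ is submultiplicative. In each variable, the action is monotone and commutes with adding constants, hence is $1$-Lipschitz for $d_\infty$. As $0.\alpha=\alpha$, it preserves boundedness. The remaining claims can be checked in a fixed degree.

If $\alpha$ is diagonalisable, it shares an orthogonal basis with $F$. Indeed, expand a nonzero vector maximising $F$ as $\sum c_ie_i$ in an orthogonal basis for $\alpha$. Exchange it with an $e_i$ for which $v(c_i)+\alpha(e_i)$ is minimal, and continue by induction in the span of the others. In the resulting basis, $(tF).\alpha$ is diagonal with values $\alpha(e_i)+tF(e_i)$, by \eqref{eq:below}. It is thus a geodesic ray with limit $F$, and $\vol(F.\alpha,\alpha)=\vol(F)$. Both facts extend to all $\alpha$ by density. By (N3),
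$$\vol(F.\alpha,G.\beta)=\vol(F,G)+\vol(\alpha,\beta).$$

For $c\in\bbr$, (N2) and density give
$$I_c(\alpha,\beta):=\int\max(x-c,0)\,d\sigma(\alpha,\beta)=\vol\big(\alpha,\min(\alpha,\beta+c)\big).$$
Since $\min(F.\alpha,G.\alpha+c)\geq\min(F,G+c).\alpha$, the last two formulas yield $I_c(F.\alpha,G.\alpha)\leq I_c(F,G)$. In the same way, $I_c(G.\alpha,G.\beta)\leq I_c(\alpha,\beta)$. Now $d_1(\alpha,\beta)=I_0(\alpha,\beta)+I_0(\beta,\alpha)$, while for $p>1$,
$$d_p(\alpha,\beta)^p=p(p-1)\int_0^\infty\big(I_c(\alpha,\beta)+I_c(\beta,\alpha)\big)c^{p-2}\,dc.$$
The action is therefore $1$-Lipschitz for $d_p$ in each variable. We conclude by the triangle inequality for $d_p$ \cite[Theorem 3.1]{BE}.
\end{proof}

Every element of $\cN_0(R)$ is thus the limit of a ray, and Theorem B gives \cite[Corollary 2.11]{Reb25}:

\begin{corollary}
For $p\in[1,\infty)$, give the set of geodesic rays in $\cN(R)$ the pseudodistance $\lim_tt^{-1}d_p(\alpha_t,\beta_t)$. Taking trivially-valued limits induces a bijective isometry from its metric quotient onto that of $(\cN_0(R),d_p)$.
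\end{corollary}

\end{document}
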